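\documentclass[preprint,aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Critical and optimal number of transverse dimensions\\
for trapping spin-$0$ particles on $p$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $p$-ball is a radial BPS defect in $p$ transverse dimensions that can trap a
scalar field coupled to it with strength $\eta$. Numerical work for $p\le7$
found an optimal $p$ in one model and a steadily growing number of bound states
in another, and left the general behavior open. Here we treat the problem
analytically, for any number of fields. We show that trapping always stops above
a critical dimension $p_c$, and that $p=3,4$ can carry infinitely many bound
states. For large $\eta$ we obtain the exponential growth rate of the number of
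states, uniformly in $p\ge5$. When the effective mass is lowest in the core, with
depth $K^2\propto\eta$, we find $p_c=2K-3.7115\ldots K^{1/3}-\ln K+O(1)$ and
determine the constant term. The optimal dimension is then
$2K/\sqrt5+O(\sqrt K)$, and the largest number of states, which we obtain up to a
bounded factor, grows as the golden ratio to the power $2K+o(K)$. The results are
applied to models with one, two and three fields.
\end{abstract}

\maketitle

\section{Introduction}

Topological defects appear in cosmology, particle physics and condensed matter
\cite{books}. Their ability to bind other fields is the basis of the idea that
the observed particles live on a defect in a larger spacetime \cite{rs}. With
scalar fields alone, Derrick's theorem \cite{derrick} excludes stable static
defects of finite tension and higher codimension. Bazeia, Menezes and Menezes
\cite{bmm} avoided it by letting the potential depend on the radius. Their
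construction has been used to trap particles on tubes \cite{tube}, and was
recently extended to two fields in curved backgrounds \cite{al}.

Casana, Gomes and Simas \cite{cgs} formulated these defects for any codimension
$p$, called them $p$-balls, and studied numerically the spin-$0$ states that they
trap for $p\le7$. In a one-field model the number of bound states was largest at
an intermediate $p$, between $3$ and $5$. In a two-field model it kept growing
with $p$. They asked whether these features are general or belong to the
particular models. We know of no later work that answers this question.

Several tools come from the theory of Schr\"odinger operators. Counting radial
bound states through an eigenvalue problem in $\ln r$ is the method of Glaser,
Grosse and Martin \cite{ggm}. The infinite spectra produced by Coulomb and
inverse-square tails are classical \cite{reed,hm}, and a square well is known to
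bind less as the dimension grows \cite{nieto}. The large degeneracy of spherical
harmonics in high dimension has been used to compare the Dirichlet and Neumann
spectra of a ball \cite{cms,filonov}. For a $p$-ball the potential itself changes
with $p$, and the relevant $p$ grows with the coupling, so neither a fixed well
nor the semiclassical formula gives the answer.

In this work we show that the growth with $p$ ends in every model, and we find
where it ends. Our sharpest result concerns couplings for which the effective
mass is lowest in the core. Let $K^2$ be the depth of the well, $N_p$ the number
of bound states, $p_c$ the largest $p$ with $N_p>0$, and $p_*$ any $p\ge5$ that
maximizes $N_p$. Then, as $K\to\infty$,
\begin{align}
p_c&=2+\big\lfloor 2K-2\alpha K^{1/3}-\ln(2K)+\beta(\tfrac12)+O(K^{-1/3})\big\rfloor,
\label{pc}\\
p_*&=\frac{2K}{\sqrt5}+O(\sqrt K),\qquad
N_{p_*}\asymp K^{-\frac12-\sqrt5\ln\tau}\,\tau^{\,2K-2\alpha K^{1/3}}.
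\label{pstar}
\end{align}
Here $\tau=(1+\sqrt5)/2$, $\alpha=1.85575\ldots$ is $2^{-1/3}$ times the modulus
of the first Airy zero, and $\asymp$ means that the ratio stays between two
positive constants. The constant $\beta(\frac12)$ is given by a one-dimensional
scattering length. It is the only displayed coefficient that depends on the
model.

The paper is organized as follows. In Sect.~\ref{general} we derive the general
results, including the laws that replace Eqs.~(\ref{pc}) and (\ref{pstar}) for
other couplings. Sects.~\ref{one}, \ref{two} and \ref{three} apply them to the
one-, two- and three-field models of Ref.~\cite{cgs}. Sect.~\ref{concl} contains
our conclusions.

\section{General formalism}
\label{general}

We consider the action of Ref.~\cite{cgs},
\be
\int \dd t\,\dd^Dx\left[\frac12\sum_{i=1}^{\mathcal M}
\Big((\partial\phi^i)^2-\frac{W_{\phi^i}^2}{r^{2p-2}}\Big)
+\frac12(\partial\Phi)^2-\frac\eta2F(\phi^1,\dots,\phi^{\mathcal M})\Phi^2\right],
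\ee
where $\eta>0$ and $r$ is the radius in the $p$ transverse dimensions. Since
$\Phi=0$ is an exact solution, small oscillations of $\Phi$ involve no
backreaction, even for large $\eta$. We take $p\ge3$ and write $d=p-2$. The BPS
defect solves $\dd\phi^i/\dd\xi=W_{\phi^i}$, with
\be
\xi=\xi_\infty-\frac{r^{-d}}{d},\qquad \xi_\infty=\frac{r_0^{-d}}{d}.
\ee
The model enters only through the profile $f(\xi)=F(\phi(\xi))$, which does not
depend on $p$. We assume that $f$ is real analytic and not constant, and that
\be
|f'(\xi)|\le L\,e^{-\delta|\xi|}
\label{hyp}
\ee
for some $L,\delta>0$. All the examples of Ref.~\cite{cgs} have these properties.
We put $f_-=f(-\infty)$ and $\Omega=\sup f-\inf f$. The letters $C$ and
$\epsilon$ denote positive constants that may change from line to line.

A mode of mass $M$ and angular momentum $j$ has a radial amplitude obeying
\be
-\varsigma''-\frac{d+1}{r}\varsigma'
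+\Big[\frac{j(j+d)}{r^2}+\eta f(\xi(r))\Big]\varsigma=M^2\varsigma .
\ee
The continuum starts at $M_\infty^2=\eta f(\xi_\infty)$, and by a bound state we
mean one with $M^2<M_\infty^2$. The depth of the potential below this threshold
is
\be
U(r)=\eta\big[f(\xi_\infty)-f(\xi_\infty-r^{-d}/d)\big]
\le\eta\min\{\Omega,\;Lr^{-d}/d\}.
\label{U}
\ee
Let $N_{p,j}$ be the number of radial levels with angular momentum $j$, and $N_p$
the total number of bound states, counted with their degeneracy.

We substitute $x=\ln(d\,r^d)$ and $\varsigma=r^{-d/2}u(x)$, so that
$\xi=\xi_\infty-e^{-x}$. The quadratic form of $M^2-M_\infty^2$ becomes $d$ times
\be
\int_{-\infty}^\infty\Big[u'^2+\Big(\frac{\nu^2}{d^2}-P\Big)u^2\Big]\dd x,
\qquad \nu=j+\frac d2,\qquad P=\frac{r^2U}{d^2}.
\label{form}
\ee
By the min-max principle, $N_{p,j}$ is the largest dimension of a space of
compactly supported functions on which this form is negative.

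For $d\ge3$ the function $P$ decays exponentially at both ends. The operator
$-\partial_x^2-P$ then has finitely many negative eigenvalues $-(\nu_n/d)^2$, with
$\nu_1>\nu_2>\dots>0$; we set $\nu_1=0$ if there are none. Thus $N_{p,j}$ is the
number of $\nu_n$ that exceed $j+d/2$, and
\be
N_p=\sum_nG(\ell_n),\qquad \ell_n=\Big\lceil\nu_n-\frac d2\Big\rceil-1,\qquad
G(\ell)=\binom{\ell+d+1}{d+1}+\binom{\ell+d}{d+1}.
\label{sum}
\ee
Here $G(\ell)$ is the number of spherical harmonics of degree at most $\ell$, and
$G(\ell)=0$ for $\ell<0$. The sum has $N_{p,0}$ nonzero terms. Bargmann's
inequality in $p$ dimensions \cite{seto} states that
$N_{p,0}\le d^{-1}\int_0^\infty r\max(U,0)\,\dd r$. With Eq.~(\ref{U}) this
gives, uniformly in $d\ge3$,
\be
N_{p,0}\le C\eta,\qquad G(\ell_1)\le N_p\le C\eta\,G(\ell_1).
\label{barg}
\ee

\subsection{Results for any coupling strength}

We first show that, for every $\eta$ and $r_0$,
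\be
N_p=0\qquad\text{if}\qquad p-2\ge\max\big\{2,\;L/\Omega,\;2\sqrt{\eta\Omega}\big\}.
\label{none}
\ee
Multiply the two bounds in Eq.~(\ref{U}) by $r^2$. For $d\ge2$ the first
increases with $r$ and the second does not, so their minimum is largest where they
cross. Hence
\be
r^2U\le\eta\Omega\Big(\frac{L}{\Omega d}\Big)^{2/d}\le\eta\Omega\le\frac{d^2}4\le\nu^2,
\ee
and the form (\ref{form}) is nonnegative for every $j$.

For $p\ge5$ we have already seen that $N_p$ is finite. The cases $p=3,4$ are
different, because the fields approach their limits only as a power of $r$. With
$\gamma=\eta f'(\xi_\infty)/d$ we have
\be
\begin{aligned}
p=3:&\quad N_{3,j}=\infty\ \text{for all $j$ if }\gamma>0,
\qquad N_3<\infty\ \text{if }\gamma<0;\\
p=4:&\quad N_{4,j}=\infty\ \text{if and only if }(j+1)^2<\gamma .
\end{aligned}
\label{low}
\ee
This follows from $r^2U=\gamma r^{2-d}+O(r^{2-2d})$ by the standard argument
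\cite{reed}. In the cases listed as infinite, $P-\nu^2/d^2\ge\epsilon$ for large
$x$, so the form is negative on infinitely many long, disjoint bumps. In the other
cases the positive part of $P-\nu^2/d^2$ vanishes near $-\infty$ and decays
exponentially at $+\infty$, which allows only finitely many negative eigenvalues.
For $p=3$ and $\gamma<0$, moreover, $P$ is bounded above, so only finitely many
$j$ contribute.

\subsection{Strong coupling}

From now on $r_0=1$, as in the numerical work of Ref.~\cite{cgs}. Rescaling $r$ by
$r_0$ turns $\eta$ into $\eta r_0^2$ and $W$ into $r_0^{-d}W$, so we are comparing
different dimensions at fixed values of these two quantities. Then
$\xi_\infty=1/d$, and for large $d$ the threshold is governed by $f$ near
$\xi=0$. We distinguish three classes, and attach to each an integer $m$, a number
$c>0$ and a function $w$.
\begin{itemize}
\item Class A: $f(\xi)<f(0)$ for some $\xi<0$. We set $m=0$,
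$c=f(0)-\inf_{\xi<0}f$ and $w(x)=[f(0)-f(-e^{-x})]/c$. The subclass in which the
infimum equals the core value $f_-$ is called A$_0$.
\item Class B: $f=f(0)+c\,\xi^{2m}+\dots$ near zero with $m\ge1$, $f\ge f(0)$ for
$\xi<0$, and $f_-=f(0)$. We set $w=1$.
\item Class C: the same expansion near zero, with $f>f(0)$ for $\xi<0$ and
$f_->f(0)$. We set $w(x)=1-(1-e^{-x})^{2m}$.
\end{itemize}
Two cases remain, both with $f\ge f(0)$ for $\xi<0$. If the leading power of
$f-f(0)$ is odd, then $U\le0$ for all large $d$, and $p_c$ stays bounded as
$\eta\to\infty$. Otherwise $f$ has a second minimum at exactly the height $f(0)$,
a tuned situation that we leave aside.

We define
\be
K=(c\eta)^{\frac1{2m+2}},\qquad y=\frac dK,\qquad \mu=y^{-m-1},
\ee
and define $\sigma(\mu)\ge0$ by
\be
\sigma(\mu)^2=\sup_{\|u\|=1}\int(\mu^2wu^2-u'^2)\,\dd x .
\label{sigma}
\ee
The ratio $\sigma^2/\mu^2$ lies in $[0,1]$ and is a convex, nonincreasing function
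of $\mu^{-2}$. It tends to $\sup w=1$ as $\mu\to\infty$. So $\sigma$ is
continuous, and there is a unique $\mu_c\ge\frac12$ with $\sigma(\mu_c)=\frac12$.
Finally, let
\be
S(\sigma)=(\sigma+\tfrac12)\ln(\sigma+\tfrac12)-(\sigma-\tfrac12)\ln(\sigma-\tfrac12)
\ee
for $\sigma>\frac12$, and $S=0$ otherwise.

In the following we show that in all three classes, as $\eta\to\infty$,
\begin{align}
p_c&=\big[\mu_c^{-1/(m+1)}+o(1)\big]K,\label{pclead}\\
\ln(1+N_p)&=K\big[\Sigma(y)+o(1)\big],\qquad
\Sigma(y)=y\,S\big(\sigma(y^{-m-1})\big),\label{rate}
\end{align}
where Eq.~(\ref{rate}) holds uniformly over all $p\ge5$.

Write $P=\mu^2r^2w_d$, with $w_d=d^{2m}[f(1/d)-f(\xi)]/c$. The definition of the
classes gives $w_d\le1+o(1)$ everywhere as $d\to\infty$. For $r\ge1$ we have
$0\le\xi<1/d$, and the mean value theorem gives $|w_d|\le Cr^{-d}$. Combining the
two bounds as in the proof of Eq.~(\ref{none}), we get $r^2w_d\le1+o(1)$, and also
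$r^2w_d\le C$ for all $d\ge3$. Therefore
\be
\nu_1/d\le[1+o(1)]\mu\quad(d\to\infty),\qquad \nu_1/d\le C\mu\quad(d\ge3).
\label{crude}
\ee

Next we take any sequence along which $\eta\to\infty$ and $y$ has a finite
positive limit, and prove that
\be
\nu_1/d-\sigma(\mu)\to0 .
\label{limit}
\ee
In class B we have $\sigma=\mu$, so Eq.~(\ref{crude}) gives the upper bound. On
the interval $-\ln d\le x\le-\frac12\ln d$ we have $r\to1$ and
$f(\xi)=f(0)+O(e^{-\delta\sqrt d})$, hence $P-\mu^2\to0$ uniformly. The length of
this interval diverges, so a test function supported in it gives the lower bound.

In class C we shift the origin so that $x=d\ln r$ and $\xi=(1-e^{-x})/d$. Then, in
both classes A and C, $P-\mu^2w\to0$ uniformly on bounded intervals. Compactly
supported test functions in Eq.~(\ref{sigma}) give the lower bound.

For the upper bound we need to control $P$ at large $|x|$. For $x\ge0$ we have
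$|P|\le Ce^{-x/3}$. In class C we have $P\le0$ for $x\le-\ln3$ and large $d$,
since $\xi\le-2/d$ there. In class A we have $P\le\mu^2\max(w,0)+O(1/d)$ for
$x\le0$, while test functions moved to $-\infty$ show that
$\sigma^2\ge\mu^2w(-\infty)$. In both classes, then,
$P\le\sigma^2+\varepsilon_X+o(1)$ for $|x|\ge X$, where $\varepsilon_X\to0$ as
$X\to\infty$. Choose $\omega_1^2+\omega_2^2=1$, with $\omega_1$ supported in
$|x|\le2X$, $\omega_2$ supported in $|x|\ge X$, and $|\omega_i'|\le C/X$. The
usual localization identity gives
\be
\begin{aligned}
\int(Pu^2-u'^2)&=\sum_i\int\big[P(\omega_iu)^2-(\omega_iu)'^2+\omega_i'^2u^2\big]\\
&\le\big[\sigma^2+\varepsilon_X+CX^{-2}+o(1)\big]\|u\|^2 .
\end{aligned}
\ee
Letting $X\to\infty$ after $\eta\to\infty$ proves Eq.~(\ref{limit}).

Bound states exist exactly when $\nu_1/d>\frac12$, and Eq.~(\ref{crude}) excludes
them for large $y$. So Eq.~(\ref{limit}) implies Eq.~(\ref{pclead}). When
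$\ell_1\ge0$ and $y$ stays in a compact subset of $(0,\infty)$, Stirling's formula
gives $\ln G(\ell_1)=d\,S(\nu_1/d)+O(\ln K)$. With Eqs.~(\ref{barg}) and
(\ref{limit}) this proves Eq.~(\ref{rate}) on such subsets. For large $y$ both
$N_p$ and $\Sigma$ vanish. For $y\le1$, Eq.~(\ref{crude}) gives
$G(\ell_1)\le2[e(1+C\mu)]^{d+1}$, so that
$K^{-1}\ln(1+N_p)\le Cy\ln(C/y)+o(1)$. Since also $\Sigma(y)\to0$ as $y\to0$,
Eq.~(\ref{rate}) holds uniformly.

In class A the inequality $\sigma\le\mu=1/y$ leads to a bound that is independent
of the model. We have $\Sigma=0$ for $y\ge2$, and for $0<y<2$
\be
\Sigma(y)\le\Sigma_0(y)=\Big(1+\frac y2\Big)\ln\Big(1+\frac y2\Big)
-\Big(1-\frac y2\Big)\ln\Big(1-\frac y2\Big)-y\ln y .
\ee
Now $\Sigma_0'=\frac12\ln(y^{-2}-\frac14)$ and $\Sigma_0''<0$. The maximum is
therefore at $y=2/\sqrt5$, where
$\Sigma_0=\ln[(\sqrt5+1)/(\sqrt5-1)]=2\ln\tau$. Hence
\be
\max_{p\ge5}N_p\le\tau^{\,2K+o(K)},\qquad p_c\le2K+o(K)\qquad\text{(class A)}.
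\label{golden}
\ee
Both bounds are attained exactly in the subclass A$_0$. There $w(-\infty)=1$, so
$\sigma=\mu$. Outside A$_0$ the function $1-w$ is nonnegative and has positive
limits at both ends. Then $-\partial_x^2+\mu^2(1-w)$ has a positive lower bound,
so $\sigma<\mu$ for all $\mu$. This gives $\mu_c>\frac12$ and
$\max\Sigma<2\ln\tau$.

The function $S$ reflects only the degeneracy of the harmonics. The growth rate
found for the Euclidean ball in Ref.~\cite{filonov}, in a different problem, is
its value $S(1/\sqrt2)$.

\subsection{Sharp results for class A$_0$}

In this class $c=f(0)-f_-$, $K=\sqrt{c\eta}$ and $\mu=K/d$. Consider the
zero-energy equation
\be
\psi_0''=Q_0\psi_0,\qquad Q_0=\mu^2(1-w)=\frac{\mu^2}{c}\big[f(-e^{-x})-f_-\big]\ge0,
\label{zero}
\ee
with $\psi_0\sim e^{-\mu x}$ as $x\to+\infty$. The solution is positive,
decreasing and convex. By Eq.~(\ref{hyp}), $Q_0\le C\exp(-\delta e^{-x})$, so as
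$x\to-\infty$ the solution approaches a straight line with nonzero slope. We
define the scattering length $b$, and the function $\beta$, by
\be
\psi_0(x)\simeq\text{const}\times[\,b(\mu)-x\,],\qquad
\beta(\mu)=b(\mu)+\frac{f'(0)}{2c}.
\ee
Both are smooth in $\mu>0$, as follows from the Volterra equation for $\psi_0$.

We will show that, uniformly for $\mu$ in compact subsets of $(0,\infty)$,
\begin{align}
\nu_1&=K-\alpha K^{1/3}-\mu\ln d+\mu\beta(\mu)+O(K^{-1/3}),\label{nu1}\\
N_p&=G(\ell_1)\big[1+O(e^{-\epsilon K^{1/4}})\big].\label{exact}
\end{align}
The idea is that the wall of the defect acts as a hard wall placed at $x=b$.
Eqs.~(\ref{pc}) and (\ref{pstar}) will follow from these two formulas.

\emph{i) The core.} Let $X=\ln d$ and
\be
K_d=\sqrt{\eta[f(1/d)-f_-]}=K+\frac{\mu f'(0)}{2c}+O(K^{-1}).
\ee
For $x\le-X$ we have $P=K_d^2r^2/d^2+O(e^{-\delta d})$. We drop this error, which
moves the $\nu_n$ by exponentially small amounts. For $|x|\le X$ we have
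$r^2=1+O(X/d)$ and $w_d=w+O(1/d)$. For $x\ge X$ both $P$ and $w$ are $O(1/d)$.
Consequently
\be
|P-\mu^2w|\le CX/d\quad(x\ge-X),\qquad P\le\mu^2w+CX/d\quad(\text{all }x).
\label{close}
\ee
The second inequality gives $(\nu_1/d)^2\le\mu^2+CX/d$. On the interval
$[-X-d^{1/3},-X]$ we have $P\ge\mu^2-Cd^{-2/3}$, and half a period of a sine
supported there gives a lower bound. Together,
\be
(\nu_1/d)^2=\mu^2+O(d^{-2/3}).
\label{apriori}
\ee

\emph{ii) The wall.} The ground state $\psi>0$ of $-\partial_x^2-P$ solves
$\psi''=Q\psi$, with $Q=(\nu_1/d)^2-P$. By Eqs.~(\ref{close}) and (\ref{apriori}),
$|Q-Q_0|\le Cd^{-2/3}$ for $x\ge-X$. To compare the two equations we use the
inequality
\be
\int_{-Z}^\infty u^2\le CZ^2\int_{-Z}^\infty(u'^2+Q_0u^2),\qquad Z\ge1,
\label{poinc}
\ee
which needs no boundary condition at $-Z$. To prove it, fix $x_1\ge0$ with
$Q_0\ge\mu^2/2$ for $x\ge x_1$. The integral on the right then controls
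$\int_{x_1}^\infty u^2$, and also $u(x_1)^2\le\int_{x_1}^\infty(u'^2+u^2)$. On
$[-Z,x_1]$ we integrate the bound $u(x)^2\le2u(x_1)^2+2(x_1+Z)\int u'^2$.

By Eq.~(\ref{poinc}), the forms $\int_{-X}^\infty(u'^2+Qu^2)$ and
$\int_{-X}^\infty(u'^2+Q_0u^2)$ agree up to a factor $1+O(X^2d^{-2/3})$. In
particular both are positive. Their minima under the constraint $u(-X)=1$ are
$h=-\psi'/\psi$ and $h_0=-\psi_0'/\psi_0$, evaluated at $-X$. Since
$1/h_0=X+b+O(e^{-\epsilon d})$, we obtain
\be
1/h=X+b+O(X^3d^{-2/3}).
\label{h}
\ee

\emph{iii) Matching.} For $x\le-X$ the ground state is a multiple of
$J_{\nu_1}(K_dr)$. Let $B(x)$ be this Bessel function, normalized by $B(-X)=1$ and
continued to all $x$. It has no zero for $x\le-X$, and $B'(-X)=-h$. On $[-X,X]$,
Bessel's equation and Eq.~(\ref{apriori}) give $|B''|\le Cd^{-2/3}|B|$.
Integrating twice, we find on this interval
\be
B(x)=1-h(x+X)+O(X^2d^{-2/3}).
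\ee
By Eq.~(\ref{h}), the first zero of $B$ lies at $x_0=b+O(X^3d^{-2/3})$. If $z_\nu$
denotes the first positive zero of $J_\nu$, this means that
\be
z_{\nu_1}=K_d\,e^{(x_0-\ln d)/d}
=K+\mu\big[\beta(\mu)-\ln d\big]+O(K^{-2/3}\ln^3K).
\ee
The known expansion $z_\nu=\nu+\alpha\nu^{1/3}+O(\nu^{-1/3})$ \cite{dlmf} has the
inverse $\nu=z_\nu-\alpha z_\nu^{1/3}+O(z_\nu^{-1/3})$. This proves
Eq.~(\ref{nu1}).

\emph{iv) The other eigenvalues.} Impose $u(-Z)=0$, with $Z=d^{1/4}$. This is one
linear constraint, so by min-max the second eigenvalue of $-\partial_x^2-P$ is not
below the lowest spectral value $-(\nu/d)^2$ of the two half-line problems. On the
left half-line $z_\nu=K_de^{-(Z+\ln d)/d}$, which gives
$\nu=\nu_1-\mu Z+O(\ln d)$. On the right half-line, Eqs.~(\ref{close}) and
(\ref{poinc}) give $(\nu/d)^2\le\mu^2+CX/d-\epsilon Z^{-2}$, hence
$\nu\le K-\epsilon K^{1/2}$. It follows that $\nu_2\le\nu_1-\epsilon K^{1/4}$.

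For $0\le\ell\le\ell_1$ we have $G(\ell-1)/G(\ell)\le\ell/(\ell+d)\le1-\epsilon$.
Each term of Eq.~(\ref{sum}) with $n\ge2$ is therefore at most
$e^{-\epsilon K^{1/4}}G(\ell_1)$. There are at most $CK^2$ nonzero terms, and
Eq.~(\ref{exact}) follows.

\emph{v) The critical dimension.} By Eq.~(\ref{pclead}) it is enough to consider
$K\le d\le3K$, where Eq.~(\ref{nu1}) applies. If $|d-2K|\ge CK^{1/3}$, then
$2\nu_1-d$ has the sign of $2K-d$. Otherwise $\mu=\frac12+O(K^{-2/3})$, and
\be
2\nu_1=2K-2\alpha K^{1/3}-\ln(2K)+\beta(\tfrac12)+O(K^{-1/3}).
\ee
Bound states exist exactly when $d<2\nu_1$, which proves Eq.~(\ref{pc}). The
formula fixes the integer $p_c$, except when its argument is within $O(K^{-1/3})$
of an integer.

\emph{vi) The optimal dimension.} Put $d=2K/\sqrt5+\Delta$. By Eq.~(\ref{rate})
with $\Sigma=\Sigma_0$, every maximizer has $\Delta=o(K)$. In that range $\ell_1$
and $d$ are both of order $K$, so Eq.~(\ref{exact}) and Stirling's formula give
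\be
\ln N_p=\nu_1\Sigma_0(d/\nu_1)-\tfrac12\ln K+O(1).
\ee
Also $\nu_1=K-\alpha K^{1/3}-\frac{\sqrt5}2\ln K+O(1+|\Delta|K^{-1}\ln K)$.
Expanding $\Sigma_0$ about its maximum, we get
\be
\begin{aligned}
\ln N_p={}&(2K-2\alpha K^{1/3})\ln\tau-(\tfrac12+\sqrt5\ln\tau)\ln K\\
&-\frac{\Theta}{K}\big[\Delta+O(K^{1/3})\big]^2+O\Big(1+\frac{|\Delta|\ln K}{K}\Big),
\end{aligned}
\ee
where $\Theta$ stays between two positive constants. The second line is bounded
above, is $O(1)$ for $|\Delta|\le1$, and tends to $-\infty$ if
$|\Delta|/\sqrt K\to\infty$. This proves Eq.~(\ref{pstar}).

Note that the semiclassical count for a unit ball, $(K/2)^p/\Gamma(1+p/2)^2$,
would give $p_*\simeq K$, $\ln N_{p_*}\simeq K$ and $p_c\simeq eK$. All three
leading coefficients differ from the true ones.

\section{A one-field model}
\label{one}

The one-field model of Refs.~\cite{bmm,cgs} has $\phi=\tanh^q(a\xi)$, with
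$a=\lambda/q$ and $q=1,3,5,\dots$. The coupling $F=\phi^2$ gives
$f=\tanh^{2q}(a\xi)$, and
\be
\gamma=\frac{2\eta\lambda}{d}\tanh^{2q-1}(a/d)\sech^2(a/d)>0 .
\ee
By Eq.~(\ref{low}), the $3$-ball has infinitely many levels for every $j$ and
every $\eta>0$. No larger $p$ has this property, so $p=3$ is optimal for all
values of the parameters. The $4$-ball has infinitely many levels in a finite,
possibly empty, set of channels.

The bound (\ref{none}) can be improved here. By concavity,
$\tanh[(1-\rho)z]\ge(1-\rho)\tanh z$ for $0\le\rho\le1$ and $z\ge0$. Taking
$\rho=r^{-d}$ gives $U\le M_\infty^2\min\{1,2qr^{-d}\}$, and hence
$r^2U\le(2q)^{2/d}M_\infty^2$ for $d\ge2$. Thus
\be
N_p=0\qquad\text{if}\qquad d\ge2\ \text{ and }\
d^2\ge4\eta\,(2q)^{2/d}\tanh^{2q}(a/d).
\label{none1}
\ee
The right-hand side decreases with $d$, so once the condition holds it holds for
all larger $d$.

Table~\ref{tab} evaluates these formulas for the parameters of Table II of
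Ref.~\cite{cgs}. The levels listed there for $p=3$, and for $p=4$ with $q=5,7$,
are the lowest members of infinite sequences. The absence of levels for $q=7$ and
$p=7$ agrees with Eq.~(\ref{none1}).

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & $N_{3,j}=\infty$ for & $\gamma$ at $p=4$ & $N_{4,j}=\infty$ for & $N_p=0$ for\\
\hline
3 & all $j$ & 0.54 & no $j$ & $p\ge13$\\
5 & all $j$ & 28.3 & $j\le4$ & $p\ge9$\\
7 & all $j$ & 112 & $j\le9$ & $p\ge7$\\
\hline
\end{tabular}
\caption{Consequences of Eqs.~(\ref{low}) and (\ref{none1}) for $r_0=1$,
$\eta=100$ and $\lambda=30$.}
\label{tab}
\end{table}

At strong coupling the model is in class C, with $m=q$ and $c=a^{2q}$. Both $p_c$
and $\ln N_{p_*}$ therefore grow as $\eta^{1/(2q+2)}$. For $q=1$ the function
$w=2e^{-x}-e^{-2x}$ gives the Morse potential. For $\mu>\frac12$ its ground state
is $\exp(-\sigma x-\mu e^{-x})$, with $\sigma=\mu-\frac12$. Hence $\mu_c=1$ and
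\be
p_c=[1+o(1)](\eta\lambda^2)^{1/4},\qquad \Sigma(y)=y\,S(y^{-2}-\tfrac12).
\label{morse}
\ee

\section{A two-field model}
\label{two}

The superpotential $W=\lambda(\phi-\phi^3/3-s\phi\chi^2)$, with $0<s<\frac12$, has
the solution
\be
\phi=\tanh(a\xi),\qquad \chi=\sqrt{1/s-2}\,\sech(a\xi),\qquad a=2\lambda s .
\ee
We treat the two couplings considered in Ref.~\cite{cgs}.

\subsection{The coupling $F_1=\chi^2$}

This model is in class A$_0$, with $K^2=\eta(1/s-2)$ and
\be
U=K^2\Big[\tanh^2\frac{a(r^{-d}-1)}{d}-\tanh^2\frac ad\Big].
\label{U2}
\ee
Note that $U\le K^2$, and that $U\le0$ for $r\ge2^{-1/d}$. Comparison with a
square well shows that $N_3$ and $N_4$ grow at most as powers of $K$. For $p=2$
the threshold is zero and there is no bound state. So Eq.~(\ref{pstar}) describes
the maximum over all $p\ge2$.

With $z=ae^{-x}$ and $\mu=\frac12$, Eq.~(\ref{zero}) becomes
$(z\partial_z)^2\psi_0=\frac14\sech^2\!z\;\psi_0$, which has no parameters. The
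solution that behaves as $z^{1/2}$ at the origin approaches a multiple of
$\ln z+b_0$ at infinity, and this defines a pure number $b_0$. Since $f'(0)=0$, we
have $\beta(\frac12)=\ln a+b_0$, and
\be
p_c=2+\Big\lfloor2K-2\alpha K^{1/3}-\ln\frac{K}{\lambda s}+b_0+O(K^{-1/3})\Big\rfloor .
\label{pc2}
\ee

Ref.~\cite{cgs} counts levels at fixed $j$, without degeneracy. This count peaks
much earlier than $N_p$. We now show that, for fixed $j$ and $K\to\infty$, every
maximizer of $N_{p,j}$ satisfies
\be
p=[1+o(1)]\,d_0,\qquad N_{p,j}=\frac K\pi-\big[\tfrac12+o(1)\big]d_0,\qquad
d_0=\sqrt{\frac2\pi K\ln K}.
\label{fixedj}
\ee
Let $n_\nu(z)$ be the number of zeros of $J_\nu$ in $(0,z]$. It vanishes for
$z\le\nu$. Proposition 3.1 of Ref.~\cite{flps}, with the interlacing of the zeros
of $J_\nu$ and $J_\nu'$, gives uniformly for $z\ge\nu\ge0$
\be
n_\nu(z)=\frac1\pi\Big[\sqrt{z^2-\nu^2}-\nu\arccos\frac\nu z\Big]+O(1)
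=\frac z\pi-\frac\nu2+O\Big(1+\frac{\nu^2}z\Big).
\label{zeros}
\ee
The bracket is convex in $\nu$, so it is at most $z-\nu$.

By Sturm's theorem, $N_{p,j}$ is the number of zeros of the regular solution at
threshold, and it cannot decrease if $U$ is enlarged. Replacing $U$ by a square
well gives $N_{p,j}\le n_\nu(2^{-1/d}K)+1$. Hence
$N_{p,j}\le K/\pi-\epsilon K^{2/3}$ if $d\le K^{1/3}$ or $d\ge K^{2/3}$.

For $K^{1/3}\le d\le K^{2/3}$ we use two closer comparisons. First,
$U\le K^2\min\{1,(R/r)^{2d}\}$ with $R=(a/d)^{1/d}$. For this larger potential the
regular solution has $n_\nu(KR)$ zeros in $r\le R$. In $r>R$, dropping the
$\nu^2$ term leaves an equation solved by $J_0\big(KR^dr^{1-d}/(d-1)\big)$. By
Sturm comparison there are only $O(K/d)$ further zeros. Second, let
$R_1^{-d}=1+(d\ln d)/a$. For $r\le R_1$, Eq.~(\ref{U2}) gives
$U\ge\kappa^2=K^2[1-(4+a^2)/d^2]$. Using the Dirichlet modes of this ball as test
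functions, we get $N_{p,j}\ge n_\nu(\kappa R_1)-1$.

Both $KR$ and $\kappa R_1$ are equal to $K-K(\ln d)/d+O(K(\ln\ln d)/d)$. By
Eq.~(\ref{zeros}),
\be
\frac K\pi-N_{p,j}=[1+o(1)]\Big(\frac{K\ln d}{\pi d}+\frac d4\Big).
\ee
The right-hand side is $O(d_0)$ only if $d\asymp d_0$. In that case
$\ln d=[\frac12+o(1)]\ln K$, and it equals $\frac14d_0\,[d_0/d+d/d_0+o(1)]$.
Minimizing this expression proves Eq.~(\ref{fixedj}).

Similar comparisons give bounds at the values $\eta=\lambda=30$ and $s=0.06$ used
in Ref.~\cite{cgs}, for which $K^2=440$ and $a=3.6$. For $d\ge2$, a square well of
depth $\kappa^2$ and radius $R$ binds only if $\kappa R>z_{d/2-1}$. This follows
by matching $J_\nu(\kappa r)$ to $r^{-\nu}$ and using
$zJ_\nu'+\nu J_\nu=zJ_{\nu-1}$. Our $U$ is bounded by such a well, with
$\kappa R=2^{-1/d}K\sech(a/d)$. We take the Bessel zeros from Ref.~\cite{olver}.
For $d=33$ we have $\kappa R<20.43<z_{31/2}\simeq20.54$, and for $d\ge34$ we have
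$\kappa R<21<z_{16}\simeq21.09$. On the other hand, for $d=26$ and
$r^{-d}\ge1+5d/(2a)$, Eq.~(\ref{U2}) gives $U>419$. This ball has radius greater
than $0.89$, and $0.89\sqrt{419}>z_{13}\simeq17.80$, so there is a bound state.
Therefore
\be
28\le p_c\le34 .
\ee

\subsection{The coupling $F_2=\phi^2\chi^2$}

Now $f=(1/s-2)\tanh^2(a\xi)\sech^2(a\xi)$, which is in class B with $m=1$ and
$c=(1/s-2)a^2$. Since $\sigma=\mu$, Eqs.~(\ref{pclead}) and (\ref{rate}) give
\be
p_c=[2+o(1)]\big[\eta\lambda^2s(1-2s)\big]^{1/4},\qquad \Sigma(y)=y\,S(y^{-2}).
\ee
So $p_c$ and $\ln N_{p_*}$ grow as $\eta^{1/4}$ for $F_2$, and as $\eta^{1/2}$ for
$F_1$. This makes quantitative the observation of Ref.~\cite{cgs} that $F_1$ is
the better trap.

\section{A three-field model}
\label{three}

In the first three-field model of Ref.~\cite{cgs}, the field $\chi$ of
Sect.~\ref{two} is replaced by two fields, $\chi_1=\chi\cos\vartheta$ and
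$\chi_2=\chi\sin\vartheta$. The coupling $F=e_0\phi^2+e_1\chi_1^2+e_2\chi_2^2$
gives
\be
f=e_0+\Lambda\sech^2(a\xi),\qquad
\Lambda=(e_1\cos^2\vartheta+e_2\sin^2\vartheta)(1/s-2)-e_0 .
\ee
For $\Lambda>0$ the model is in class A$_0$, and Eqs.~(\ref{pstar}), (\ref{pc2})
and (\ref{fixedj}) hold with $K^2=\eta\Lambda$. For $\Lambda<0$ the function $U$
is that of Sect.~\ref{one} with $q=1$. There are then infinitely many levels at
$p=3$, and Eq.~(\ref{morse}) gives $p_c=[1+o(1)](\eta|\Lambda|a^2)^{1/4}$. A
change of the internal angle $\vartheta$ can thus change the growth law.

The second three-field model of Ref.~\cite{cgs} leads to a profile of the form
\be
f=A_+(1+T)^2+A_-(1-T)^2,\qquad T=\tanh(\xi/g),
\ee
with $A_\pm>0$, where we take $g>0$. Its minimum is at
$T_0=(A_--A_+)/(A_-+A_+)$. If $A_+>A_-$, the model is in class A but not in A$_0$,
so it falls short of both bounds (\ref{golden}) at leading order. If $A_+=A_-$, it
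is in class C with $m=1$. If $A_+<A_-$, then $U\le0$ as soon as
$\tanh[1/(gd)]\le T_0$, and from that dimension on no value of $\eta$ produces a
bound state.

\section{Remarks and conclusions}
\label{concl}

We have answered, for bound states, the question raised in Ref.~\cite{cgs}. The
loss of trapping at large $p$ is general: by Eq.~(\ref{none}), a $p$-ball binds
particles in only finitely many dimensions, so a model that binds at all has an
optimal dimension. The growth seen in the two-field model for $p\le7$ does not
continue. For the coupling $\chi^2$ with $\eta=\lambda=30$ and $s=0.06$, no bound
state is left for $p\ge35$. In the one-field model the optimum is always $p=3$,
where a Coulomb tail binds infinitely many levels in every channel.

The scale of the critical and optimal dimensions at strong coupling is set by the
profile $f$ at the wall and in the core. It is $\eta^{1/2}$ in class A, and
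$\eta^{1/(2m+2)}$ in classes B and C. Within class A, and for $p\ge5$, no model
traps more than $\tau^{2K+o(K)}$ states. The bound is reached exactly when the
effective mass is lowest in the core, and the number of fields plays no role in
it.

We have not treated resonances, fermions or gravity. The strong-coupling formulas
are asymptotic, and we have not estimated the constants in their error terms. At
moderate coupling one should use the explicit criteria (\ref{none}), (\ref{low})
and (\ref{none1}), or the comparisons of Sect.~\ref{two}.

\end{document}
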